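\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,geometry,hyperref,enumitem}
\setlist[enumerate]{label=\arabic*.}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ub}{\overline{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dspec}{d_{\mathrm{spec}}}
\newcommand{\sinmu}{\mathbf{sin}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Asymptotics of Bessel functions on $GL(n)$]{Asymptotics of Bessel functions on $GL(n)$ by integration by parts}
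\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buttcane's Asymptotics Theorem gives the coefficients in the Frobenius expansion of the Kuznetsov kernels on $GL(n)$, at every relevant Weyl element.
We give a short proof.
Integration by parts turns the divergent integral behind the kernel into an absolutely convergent one that remains valid at $y=0$, and the leading term then follows by dominated convergence.
The same formula constructs the kernels as entire functions of the spectral parameters, so the leading term is obtained without assuming any conjecture.
\end{abstract}

\maketitle

\section{Introduction}

In the formulas of Petersson and Kuznetsov, Kloosterman sums come weighted by classical Bessel functions.
On $GL(n)$ there should be one such function $K_w(y,\mu,\delta)$ for each relevant Weyl element $w$.
Formally, it is the integral of a Whittaker function over the Bruhat cell of $w$, but that integral diverges.
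Buttcane \cite{Bu1} conjectured that these functions exist, are entire in the spectral parameters $\mu$, and are linear combinations of certain Frobenius series.
The main theorem of his paper, the Asymptotics Theorem, determines the coefficients of that combination under these conjectures.

His proof uses a recursive Iwasawa decomposition of the cell and Mellin--Barnes integrals for Whittaker functions of every $K$-type.
It then shifts contours against test functions with poles, depending on two large parameters \cite[Sections 8, 9 and 11]{Bu1}.
The purpose of all this is to move the limit $y\to0$ inside a divergent integral.
We make the integral converge first, and the argument becomes:
\begin{enumerate}
\item Show that a polynomial weight of high degree in the integral can be traded for derivatives of the integrand.
\item Multiply and divide the integrand by a large polynomial, and trade away the numerator. The result converges absolutely, uniformly as $y\to0$.
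\item Set $y=0$ and evaluate the constant by a computation on $GL(2)$.
\end{enumerate}
The results are stated in Section \ref{sect:Results}.
The first two steps are Section \ref{sect:IoI}, and the third occupies Sections \ref{sect:Whitt} and \ref{sect:Asymp}.
From representation theory we quote only the basic properties of intertwining integrals and multiplicity one, both of which are also used in \cite{Bu1}.
No result of \cite{Bu1} is needed.

The third step is not new: it follows \cite[Sections 9.1 and 11.2]{Bu1}, and the constants are those of Jacquet \cite{Jac} and Shahidi \cite{Sha}.
The second step gives an Archimedean analog of the stability of $p$-adic Bessel integrals, due to Baruch \cite{Bar} and Lapid and Mao \cite{LM}.
Exchanging polynomials for derivatives is the idea behind Bernstein's continuation of complex powers \cite{Ber}, and it is close to Wallach's continuation of the Jacquet integral \cite[Chapter 15]{Wal}.
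The grading in the first step is the one familiar from Kostant's work on Whittaker vectors \cite{Kos}.
The polynomials that appear there are the components of a vector field with a single zero on a flag variety, as studied by Akyildiz and Carrell \cite{AC}.

We know of no other proof of the Asymptotics Theorem.
In \cite{Bu2}, Buttcane proves the existence of the kernels for $n=4$, with computer assistance, and refines the asymptotics for two Weyl elements.
Kim uses birational coordinates to continue Jacquet integrals by integration by parts \cite{Kim1}.
In \cite{Kim2} he obtains oscillatory and Mellin--Barnes integrals for $K_w$ in every rank, assuming that the kernel is given by the Whittaker integral.

\subsection{A note on coordinates}
The integrations by parts in \cite{Bu1,Bu2} take place in explicit coordinates on the cell, where the phase is complicated.
We differentiate only by the Lie algebra acting on the right, including directions transverse to the cell.
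Such derivatives do not worsen the growth of a Whittaker function, so the phase never has to be written down.

\section{Some Notation}

Let $G=GL(n,\R)$ and $K=O(n)$; functions on $G/\R^+$ are viewed as functions on $G$.
Write $\|g\|$ for the larger of the operator norms of $g$ and $g^{-1}$.
The matrix units $E_{j,k}$, and more generally the elements $D$ of the enveloping algebra, act on functions by differentiation on the right.

Let $U$ be the group of real upper triangular unipotent matrices.
It and its subgroups carry Lebesgue measure in the matrix entries.
For $m\in\R^{n-1}$, put
\[ \psi_m(x)=e(m_1x_{1,2}+\dots+m_{n-1}x_{n-1,n}),\qquad e(t)=e^{2\pi it},\qquad \psi=\psi_{(1,\dots,1)}. \]
Let $Y$ be the group of diagonal matrices with last entry $\pm1$, with coordinates $y_j=y_{j,j}/y_{j+1,j+1}$.
We write $\psi_y$ for $\psi_{(y_1,\dots,y_{n-1})}$, so that $\psi_y(x)=\psi(yxy^{-1})$.

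The spectral parameters are $\mu\in\C^n$ with $\sum\mu_j=0$, and $\delta\in\{0,1\}^n$.
For $a=\diag(a_1,\dots,a_n)$, set
\[ p_\mu(a)=\prod_j|a_j|^{\mu_j},\qquad \chi_\delta(a)=\prod_j\sgn(a_j)^{\delta_j},\qquad \rho_j=\tfrac{n+1}2-j. \]
We extend $p_\mu$ to $G$ so that it is left $U$-invariant and right $K$-invariant.

The group $W$ of permutation matrices acts by $p_{\mu^s}(a)=p_\mu(sas^{-1})$, and likewise on $\delta$.
For $s\in W$, let $U_s=U\cap s^{-1}Us$ and $\Ub_s=U\cap s^{-1}U^Ts$.
Throughout, $w$ is a relevant element: it has identity blocks of sizes $r_1,\dots,r_\ell$ along the antidiagonal, starting at the upper right.
The long element $w_l$ has all $r_j=1$.
Thus $\Ub_w$ is the group of block upper triangular matrices with diagonal blocks $I_{r_\ell},\dots,I_{r_1}$, and $U=U_w\ltimes\Ub_w$.

Put $\hat r_j=r_1+\dots+r_j$, and cut $\{1,\dots,n\}$ into consecutive intervals of lengths $r_1,\dots,r_\ell$.
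Let $W_w\subset W$ be the subgroup preserving each interval, and let $S_w$ be the set of pairs $j<k$ lying in different intervals.
Define
\begin{align*}
\cM_w&=\{m\in\R^{n-1} : m_j=1 \text{ for } j\notin\{\hat r_1,\dots,\hat r_{\ell-1}\}\},\\
Y_w&=\{y\in Y : (y_1,\dots,y_{n-1})\in\cM_w\}.
\end{align*}
The free coordinates of $m\in\cM_w$ are allowed to vanish.
Conjugation by $w$ permutes the diagonal blocks of $U_w$, so
\begin{equation}\label{eq:Compat}
\psi_m(wuw^{-1})=\psi(u),\qquad u\in U_w,\quad m\in\cM_w.
\end{equation}
By $y\to0$ in $Y_w$ we mean that $y_{\hat r_1},\dots,y_{\hat r_{\ell-1}}$ all tend to zero.

Lastly, for $\eta\in\Z$ and $\{0,1\}\ni\eta'\equiv\eta\pmod 2$, let
\begin{equation}\label{eq:G}
G_\eta(z)=2i^\eta(2\pi)^{-z}\Gamma(z)\cos\tfrac\pi2(z-\eta)
=i^{\eta'}\pi^{\frac12-z}\frac{\Gamma\big(\frac{\eta'+z}2\big)}{\Gamma\big(\frac{1+\eta'-z}2\big)},
\end{equation}
and set
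\begin{align*}
\gamma_w(\mu,\delta)&=\prod_{(j,k)\in S_w}(-1)^{\delta_k}G_{\delta_j+\delta_k}(\mu_k-\mu_j),\\
\Lambda_w(\mu)&=\prod_{(j,k)\in S_w}(2\pi)^{\mu_k-\mu_j}\Gamma(1+\mu_j-\mu_k).
\end{align*}

\section{The Conjectures and the Results}\label{sect:Results}

Let $W_\sigma(g,\mu,\delta)$ be the matrix-valued Jacquet--Whittaker function of $K$-type $\sigma$, recalled in Section \ref{sect:Jacquet}.
The tempered parameters of weight $\Lambda\in\R^n$ form an affine space $i\mathfrak a_0^*(\Lambda)$ on which $\Re\mu=\Lambda$; for $\Lambda=0$ it is the whole of $\Re\mu=0$.
It carries the Plancherel measure $\dspec\mu$, whose density is of polynomial growth and nonzero almost everywhere.
The Bessel function is meant to satisfy
\begin{equation}\label{eq:Kernel}
\begin{aligned}
&\int_{\Ub_w}\int_{i\mathfrak a_0^*(\Lambda)}f(\mu)W_\sigma(ywxt,\mu,\delta)\,\dspec\mu\ \overline{\psi(x)}\,dx\\
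&\qquad=\int_{i\mathfrak a_0^*(\Lambda)}f(\mu)K_w(y,\mu,\delta)W_\sigma(t,\mu,\delta)\,\dspec\mu
\end{aligned}
\end{equation}
for $y\in Y_w$, $t\in G$, and $f$ holomorphic and rapidly decreasing on a tube about the contour.
We need the following parts of the three conjectures in \cite[Section 4]{Bu1}.

\smallskip\noindent
\emph{Interchange of Integrals.}
The left side of \eqref{eq:Kernel} exists as an iterated Lebesgue integral, and it is given by a kernel of polynomial growth in $\mu$.
The function $K_w$ is defined by writing that kernel as $K_wW_\sigma$.

\smallskip\noindent
\emph{Analytic Continuation.}
A single function $K_w$, entire in $\mu$, serves for all $\Lambda$.

\smallskip\noindent
\emph{Differential Equations and Power Series.}
Let $\Omega$ be the connected open set of $\mu$ with $\mu_j-\mu_k\notin\Z$ for $j\ne k$.
There are convergent series
\[ J_w^*(y,\mu)=p_{\rho+\mu}(y)\sum_{\kappa\in\N_0^{\ell-1}}a_{w,\kappa}(\mu)\prod_{j=1}^{\ell-1}y_{\hat r_j}^{\kappa_j},\qquad a_{w,0}=1, \]
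holomorphic and $W_w$-invariant in $\mu\in\Omega$.
On each connected component of $Y_w$, the span of the functions $J_w^*(\cdot,\mu^s)$, $s\in W/W_w$, contains $K_w(\cdot,\mu,\delta)$, and these functions are linearly independent for at least one $\mu\in\Omega$.

\begin{thm*}[Asymptotics]
Assume the three conjectures.
Then for every relevant $w$, every $\delta$, and all $y\in Y_w$ and $\mu\in\Omega$,
\begin{equation}\label{eq:Expansion}
K_w(y,\mu,\delta)=\sum_{s\in W/W_w}C_w^*(\mu^s,\delta^s)\chi_{\delta^s}(y)J_w^*(y,\mu^s),
\end{equation}
where $C_w^*$ and $C_w:=\Lambda_wC_w^*$ have the following properties.
\begin{enumerate}
\item $C_w$ is meromorphic in $\mu$, and $C_w(\mu^s,\delta^s)=C_w(\mu,\delta)$ for $s\in W_w$.
\item $C_w^*=\gamma_w$. That is, with $\{0,1\}\ni\eta_{j,k}\equiv\delta_j+\delta_k\pmod2$,
\[ C_w^*(\mu,\delta)=\prod_{(j,k)\in S_w}(-1)^{\delta_k}\pi^{\frac12+\mu_j-\mu_k}i^{\eta_{j,k}}
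\frac{\Gamma\big(\frac{\eta_{j,k}-\mu_j+\mu_k}2\big)}{\Gamma\big(\frac{1+\eta_{j,k}+\mu_j-\mu_k}2\big)}. \]
\item If $\sinmu(\mu,\delta)=\prod_{j<k}\sin\frac\pi2(\mu_j+\delta_j-\mu_k-\delta_k)$, then for all $s\in W$,
\[ \sinmu(\mu,\delta)\,C_{w_l}(\mu^s,\delta^s)=(-\pi)^{\frac{n(n-1)}2}i^{-(n-1)(\delta_1+\dots+\delta_n)}\sgn(s). \]
\end{enumerate}
\end{thm*}

Note: We have corrected two misprints in the statement in \cite{Bu1}.
Part 1 is printed with $W$ in place of $W_w$, which contradicts part 3 already for $n=2$.
Part 2 is printed as a formula for $C_w^*(\mu^{w_l},\delta^{w_l})$, and in that form $j$ and $k$ should be exchanged in each factor.
The version above is the one derived in \cite[Section 11.2]{Bu1} and used there to obtain part 3.

We will deduce the theorem from the next two statements, which are unconditional.
Let $Q(g)$ be the sum, over $1\le k\le n$, of the squares of all $k\times k$ minors in the last $k$ rows of $g$.

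\begin{prop}\label{prop:Kernel}
For $y\in Y_w$ there is a scalar $K_w(y,\mu,\delta)$, entire in $\mu$, such that for all $\sigma$ and $t$,
\[ \lim_{\epsilon\to0^+}\int_{\Ub_w}W_\sigma(ywxt,\mu,\delta)e^{-\epsilon Q(wx)}\overline{\psi(x)}\,dx=K_w(y,\mu,\delta)W_\sigma(t,\mu,\delta). \]
It satisfies \eqref{eq:Kernel} whenever the left side of \eqref{eq:Kernel} exists.
Under the first two conjectures, it is the Bessel function of \cite{Bu1}.
\end{prop}

\begin{thm}\label{thm:Limit}
This function satisfies $K_w(y,\mu^s,\delta^s)=K_w(y,\mu,\delta)$ for all $s\in W$.
If $\Re\mu_1<\dots<\Re\mu_n$, then
\[ \lim_{Y_w\ni y\to0}\frac{K_w(y,\mu,\delta)}{p_{\rho+\mu}(y)\chi_\delta(y)}=\gamma_w(\mu,\delta). \]
\end{thm}

So on $Y_w$, which is where the Kuznetsov formula evaluates the kernel, the interchange and the analytic continuation come out of the proof.
The Interchange of Integrals is formulated in \cite{Bu1} for all $y\in UYU^T$; we neither need nor claim that wider statement.
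We also do not prove the third conjecture, which is what gives the series $J_w^*$ their meaning.

\section{Background}

\subsection{The principal series}
Let $\pi_{\mu,\delta}$ be the space of smooth functions $\Phi$ on $G$ with
\[ \Phi(uag)=p_{\rho+\mu}(a)\chi_\delta(a)\Phi(g),\qquad u\in U,\quad a\text{ diagonal}, \]
with the topology of $C^\infty(K)$.
Fixing $\Phi|_K$ and varying $\mu$ gives a family $\Phi_\mu$ that is entire in $\mu$.
The diagonal entries in the Iwasawa decomposition of $g$ lie between $\|g\|^{-1}$ and $\|g\|$.
Hence for $\Re\mu$ in a bounded set there is an $R$, independent of $D$, with
\begin{equation}\label{eq:PhiBound}
p_{\rho+\Re\mu}(hg)\le p_{\rho+\Re\mu}(h)\|g\|^R,\qquad
D\Phi_\mu(g)\ll_D(1+\|\mu\|)^{\deg D}\|g\|^R.
\end{equation}
The implied constant is a continuous seminorm of $\Phi|_K$.

Every function in $C_c^\infty(U)$ has the form $x\mapsto\Phi(w_lx)$ for a $\Phi\in\pi_{\mu,\delta}$ vanishing off the open Bruhat cell.
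We call such a $\Phi$ a \emph{test vector}.

\subsection{Intertwining integrals}\label{sect:Intertwining}
Let $s\in W$, and suppose $\Re\mu_j>\Re\mu_k$ for each pair $j<k$ such that $\mu_j$ and $\mu_k$ appear in the opposite order in $\mu^s$.
By the theorem of Gindikin and Karpelevich, $p_{\rho+\Re\mu}(su)$ is integrable over $u\in\Ub_s$.
With \eqref{eq:PhiBound}, this gives
\begin{equation}\label{eq:GK}
\int_{\Ub_s}|\Phi(sug)|\,du\ll\|g\|^R\sup_K|\Phi|,\qquad\Phi\in\pi_{\mu,\delta}.
\end{equation}
The integral $\cA_s\Phi(g)=\int_{\Ub_s}\Phi(sug)\,du$ is a continuous $G$-map $\pi_{\mu,\delta}\to\pi_{\mu^s,\delta^s}$.
If $s=s_1\cdots s_k$ is a reduced product of adjacent transpositions, then $\cA_s=\cA_{s_k}\circ\dots\circ\cA_{s_1}$.
See \cite[Chapter VII]{Kna} or \cite[Chapter 4]{Sha}.

\subsection{Multiplicity one}
A \emph{Whittaker functional} on $\pi_{\mu,\delta}$ is a continuous linear form $L$ with $L(\Phi(\cdot\,u))=\psi(u)L(\Phi)$ for $u\in U$.
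For every $(\mu,\delta)$, these form a space of dimension one; see \cite[Theorem 15.4.1]{Wal} or \cite{CHM}.

\section{The Interchange of Integrals}\label{sect:IoI}

\subsection{Lowering the degree}
Let $\cP$ be the ring of complex polynomials on $\Ub_w$, graded by $\deg x_{j,k}=k-j$.
Through $\Ub_w\cong U_w\backslash U$, we also regard these as left $U_w$-invariant polynomials on $U$.
This respects the grading, which comes from conjugation by diagonal matrices.
For $j<k$, the operator $E_{j,k}$ then acts on $\cP$ and lowers degrees by $j-k$.

Let $m\in\cM_w$.
Call a smooth function $F$ on $G$ \emph{rapid of type $m$} if $F(ug)=\psi_m(u)F(g)$ for $u\in U$, and every $DF(wx)$ decays faster than any power on $x\in\Ub_w$.
For such $F$ and for $q\in\cP$, put
\[ \cI_q(F)=\int_{\Ub_w}q(x)F(wx)\overline{\psi(x)}\,dx. \]

\begin{lem}\label{lem:Lower}
There is a $d\ge0$, depending only on $w$, with the following property.
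For each $q\in\cP$ there are finitely many polynomials $P_\nu(m)$, operators $D_\nu$, and elements $q_\nu\in\cP$ of degree at most $d$, such that
\[ \cI_q(F)=\sum_\nu P_\nu(m)\,\cI_{q_\nu}(D_\nu F) \]
for all $m\in\cM_w$ and all rapid $F$ of type $m$.
\end{lem}

\begin{proof}
There is one relation from each side.
By \eqref{eq:Compat}, the integrand of $\cI_q(F)$ is a function on $U_w\backslash U$, and $dx$ is right $U$-invariant.
Integrating by parts gives
\begin{equation}\label{eq:Right}
\cI_q(E_{j,k}F)=2\pi i\,\mathbf 1_{k=j+1}\,\cI_q(F)-\cI_{E_{j,k}q}(F),\qquad j<k.
\end{equation}
Next, let $x_{a,b}$, $a<b$, be one of the coordinates of $\Ub_w$.
Then $wE_{b,a}w^{-1}$ is a matrix unit above the diagonal, and
\[ wx\exp(\tau x^{-1}E_{b,a}x)=\exp(\tau wE_{b,a}w^{-1})\,wx. \]
Apply $F$ and differentiate at $\tau=0$ to get
\begin{equation}\label{eq:Left}
\sum_{j,k}c_{j,k}(x)\,E_{j,k}F(wx)=2\pi i\,l(m)F(wx),\qquad c_{j,k}(x)=(x^{-1})_{j,b}\,x_{a,k},
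\end{equation}
where $l(m)$ is either zero or a coordinate of $m$.
The polynomial $c_{j,k}$ is homogeneous of degree $(b-a)+(k-j)$.
Setting $Z=\sum_jE_{j+1,j}$, it follows that
\[ \phi_{a,b}(x):=\sum_jc_{j,j+1}(x)=(xZx^{-1})_{a,b} \]
is homogeneous of degree $b-a+1$.
Multiply \eqref{eq:Left} by $q(x)\overline{\psi(x)}$, integrate, and apply \eqref{eq:Right} to the terms with $j<k$:
\begin{equation}\label{eq:Recursion}
2\pi i\,\cI_{q\phi_{a,b}}(F)=2\pi i\,l(m)\,\cI_q(F)-\sum_{j\ge k}\cI_{qc_{j,k}}(E_{j,k}F)+\sum_{j<k}\cI_{E_{j,k}(qc_{j,k})}(F).
\end{equation}
Every weight on the right has degree at most $\deg q+b-a$, which is less than $\deg(q\phi_{a,b})$.

We claim that $x=I$ is the only common complex zero of the $\phi_{a,b}$.
At such a zero, $xZx^{-1}$ is block lower triangular.
That is, it preserves the span $V_k$ of the last $k$ standard basis vectors for each $k\in\{\hat r_1,\dots,\hat r_{\ell-1}\}$.
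So $Z$ preserves $x^{-1}V_k$.
Since $Z$ is a single nilpotent Jordan block, its only invariant subspace of dimension $k$ is $\ker Z^k=V_k$.
Hence $x^{-1}V_k=V_k$, so $x$ is block lower triangular, and $x=I$.

By the Nullstellensatz, the ideal generated by the $\phi_{a,b}$ contains a power of each coordinate.
It therefore contains every homogeneous $q$ of degree greater than some $d$.
Such a $q$ is a sum of homogeneous terms $q'\phi_{a,b}$ of the same degree, and the lemma follows from \eqref{eq:Recursion} by induction on the degree.
\end{proof}

\subsection{The regularized integral}
The polynomial $Q$ is positive and left $U$-invariant.
The minors defining it span a space that is stable under right translation, so each $DQ$ is a quadratic form in those minors, and $DQ\ll_DQ$.
By the chain rule, for $N\ge0$ and uniformly in $\epsilon\ge0$,
\begin{equation}\label{eq:QDeriv}
D\big(Q^{-N}e^{-\epsilon Q}\big)\ll_{D,N}Q^{-N}.
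\end{equation}

Let $x_{a,b}$ be a coordinate of $x\in\Ub_w$, and suppose the diagonal block containing the index $a$ ends at $k$.
The last $k$ rows of $wx$ are the first $k$ rows of $x$, in some order.
Their minor in the columns $(\{1,\dots,k\}\setminus\{a\})\cup\{b\}$ is $\pm x_{a,b}$.
Writing $|x|$ for the Euclidean norm of the coordinates, and using $\det(wx)=\pm1$, we obtain
\begin{equation}\label{eq:QSize}
Q(wx)\ge1+|x|^2,\qquad\text{and so}\qquad\|wx\|\ll Q(wx)^n.
\end{equation}

Let $\cF(m,R)$ be the space of smooth functions $F$ on $G$ such that
\[ F(ug)=\psi_m(u)F(g)\text{ for all }u\in U,\qquad DF(g)\ll_D\|g\|^R\text{ for all }D. \]

\begin{lem}\label{lem:Reg}
Fix $R\ge0$.
There are finitely many operators $D_\nu$ and continuous functions $b_\nu$ on $\cM_w\times\Ub_w$, with
\[ b_\nu(m,x)\,\|wx\|^R\ll(1+|x|^2)^{-n^2} \]
uniformly for bounded $m$, such that for all $m\in\cM_w$ and $F\in\cF(m,R)$,
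\begin{equation}\label{eq:Reg}
T_w(F):=\lim_{\epsilon\to0^+}\cI_1(e^{-\epsilon Q}F)=\sum_\nu\int_{\Ub_w}b_\nu(m,x)\,D_\nu F(wx)\,dx.
\end{equation}
\end{lem}

\begin{proof}
Take an integer $N\ge d+nR+n^2$.
For $\epsilon>0$, the function $Q^{-N}e^{-\epsilon Q}F$ is rapid of type $m$.
Lemma \ref{lem:Lower} with $q(x)=Q(wx)^N$ gives
\[ \cI_1(e^{-\epsilon Q}F)=\cI_q(Q^{-N}e^{-\epsilon Q}F)=\sum_\nu P_\nu(m)\,\cI_{q_\nu}\big(D_\nu(Q^{-N}e^{-\epsilon Q}F)\big). \]
By \eqref{eq:QDeriv} and \eqref{eq:QSize}, the integrands on the right are
\[ \ll Q(wx)^{d-N+nR}\le(1+|x|^2)^{-n^2}, \]
uniformly in $\epsilon$.
This is integrable, so we may let $\epsilon\to0$ under the integrals.
Expanding $D_\nu(Q^{-N}F)$ by the Leibniz rule and relabeling gives \eqref{eq:Reg}, and the same estimates bound the $b_\nu$.
\end{proof}

Formula \eqref{eq:Reg} shows that $T_w$ is continuous for the seminorms defining $\cF(m,R)$.
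We record three more consequences.
\begin{enumerate}[label=(\alph*)]
\item If $F(wx)$ is integrable on $\Ub_w$, then $T_w(F)=\int_{\Ub_w}F(wx)\overline{\psi(x)}\,dx$.
\item Suppose $F_k\in\cF(m^{(k)},R)$ with implied constants independent of $k$, and $F\in\cF(m,R)$.
If $m^{(k)}\to m$ in $\cM_w$ and $DF_k\to DF$ pointwise for every $D$, then $T_w(F_k)\to T_w(F)$.
\item $T_w(F(\cdot\,u))=\psi(u)T_w(F)$ for $u\in U$.
\end{enumerate}
Statements (a) and (b) are dominated convergence on the left and right sides of \eqref{eq:Reg}, respectively.
Statement (c) holds for $e^{-\epsilon Q}F$ by (a) and translation on $U_w\backslash U$, and then for $F$ by (b).

\section{Whittaker Functions and the Kernel}\label{sect:Whitt}

\subsection{The Jacquet integral}\label{sect:Jacquet}
We have $0\in\cM_{w_l}$, and $\pi_{\mu,\delta}\subset\cF(0,R)$ by \eqref{eq:PhiBound}.
So $\lambda:=T_{w_l}$ is a Whittaker functional on $\pi_{\mu,\delta}$.
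By (a), it is nonzero on some test vector.
Put $W_\Phi(g)=\lambda(\Phi(\cdot\,g))$.
Then $W_\Phi(ug)=\psi(u)W_\Phi(g)$, and \eqref{eq:Reg} reads
\[ W_\Phi(g)=\sum_\nu\int_Ub_\nu(0,x)\,\big((\Ad(g^{-1})D_\nu)\Phi\big)(w_lxg)\,dx. \]
With \eqref{eq:PhiBound}, this shows that $W_{\Phi_\mu}(g)$ is entire in $\mu$, that $DW_\Phi=W_{D\Phi}$, and that for bounded $\Re\mu$,
\begin{equation}\label{eq:WBound}
DW_{\Phi_\mu}(g)\ll_D(1+\|\mu\|)^{R'+\deg D}\|g\|^{R'}.
\end{equation}
Here $R'$ is independent of $D$, and the implied constant is again a continuous seminorm of $\Phi|_K$.

When $\Re\mu_1>\dots>\Re\mu_n$, statement (a) and \eqref{eq:GK} give
\begin{equation}\label{eq:Jacquet}
W_\Phi(g)=\int_U\Phi(w_lug)\overline{\psi(u)}\,du,
\end{equation}
so $W_{\Phi_\mu}$ is the usual continuation of the Jacquet integral.
By definition, the entries of $W_\sigma(g,\mu,\delta)$ are the functions $W_{\Phi_\mu}(g)$ for which $\Phi|_K$ is the corresponding entry of $2^{-n}\sum_v\chi_\delta(v)\sigma(v\,\cdot)$, the sum being over the diagonal matrices in $K$.
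As $\sigma$ varies, these $\Phi_\mu$ span a dense subspace of $\pi_{\mu,\delta}$.

\subsection{Proof of Proposition \ref{prop:Kernel}}
Let $y\in Y_w$.
By \eqref{eq:WBound}, the function $W_\Phi(y\,\cdot)$ lies in $\cF(m,R')$ with $m=(y_1,\dots,y_{n-1})\in\cM_w$.
By (c), $\Phi\mapsto T_w(W_\Phi(y\,\cdot))$ is a Whittaker functional, so it equals $K_w(y,\mu,\delta)\lambda$ for some scalar $K_w(y,\mu,\delta)$.
Applying this to $\Phi(\cdot\,t)$ gives
\begin{equation}\label{eq:KDef}
T_w\big(W_\Phi(y\cdot t)\big)=K_w(y,\mu,\delta)W_\Phi(t),\qquad\Phi\in\pi_{\mu,\delta},
\end{equation}
which contains the stated limit.
For $\Phi=\Phi_\mu$, the left side is entire in $\mu$ by \eqref{eq:Reg} and \eqref{eq:WBound}.
At any given $\mu$ we can choose $\Phi|_K$ with $W_{\Phi_\mu}(I)\ne0$, so $K_w$ is entire.

Now let $F(g)=\int f(\mu)W_\sigma(ygt,\mu,\delta)\,\dspec\mu$.
Its entries lie in $\cF(m,R')$ by \eqref{eq:WBound}.
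Fubini's theorem applies in \eqref{eq:Reg} and shows that $T_w(F)$ is the right side of \eqref{eq:Kernel}.
By (a), $T_w(F)$ is also the left side whenever that exists.

Finally, suppose the first two conjectures supply a function $K_w'$.
Subtract the two versions of \eqref{eq:Kernel} for $\Lambda=0$ and $f(\mu)=\exp\sum_j(\mu_j^2+\xi_j\mu_j)$, $\xi\in\R^n$.
Uniqueness of the Fourier transform gives $(K_w-K_w')W_\sigma=0$ on $\Re\mu=0$, and hence for all $\mu$.
Some $W_\sigma(I,\cdot,\delta)$ is not identically zero, so $K_w'=K_w$. \qed

\subsection{The $GL(2)$ computation}

\begin{lem}\label{lem:RankOne}
Let $s$ be the transposition of $j$ and $j+1$, and suppose $z=\mu_j-\mu_{j+1}$ has positive real part.
Then on $\pi_{\mu,\delta}$,
\[ \lambda\circ\cA_s=(-1)^{\delta_j}G_{\delta_j+\delta_{j+1}}(z)\,\lambda. \]
\end{lem}

\begin{proof}
By multiplicity one, it is enough to check this on one $\Phi$ with $\lambda(\Phi)\ne0$.
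Put $X_j(b)=I+bE_{j,j+1}$.
Write the elements of $U$ as $X_{n-j}(b)x'$ with $x'_{n-j,n-j+1}=0$, and note that $w_lX_{n-j}(b)=sX_j(b)sw_l$.
Choose a test vector with
\[ \Phi(w_lX_{n-j}(b)x')=\varphi(b)\varphi_1(x'),\qquad\lambda(\Phi)\ne0, \]
where $\varphi$ is the $k$-th derivative of a function in $C_c^\infty(\R)$ for some $k>\Re z$.

In the rows and columns $j,j+1$, we have
\[ sX_j(u)s=\begin{pmatrix}-1/u&1\\0&u\end{pmatrix}sX_j(1/u). \]
Insert this in the definition of $\cA_s$ and substitute $v=1/u$.
With $\eta=\delta_j+\delta_{j+1}$ and $h(v)=\sgn(v)^\eta|v|^{z-1}$, the result is
\[ \cA_s\Phi(w_lX_{n-j}(b)x')=(-1)^{\delta_j}H(b)\varphi_1(x'),\qquad H(b)=\int_\R h(v)\varphi(b+v)\,dv. \]
Integrating by parts $k$ times gives $H(b)\ll|b|^{\Re z-1-k}$ for large $|b|$.
So $H$ is integrable, and (a) applies to $\cA_s\Phi$.
The distributional Fourier transform $\int h(v)e(\xi v)\,dv$ equals $G_\eta(z)\xi^{-z}$ on $\xi>0$.
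Therefore
\[ \int_\R H(b)e(-b)\,db=G_\eta(z)\int_\R\varphi(b)e(-b)\,db, \]
which proves the lemma.
\end{proof}

\section{The Asymptotic Analysis}\label{sect:Asymp}

\subsection{Proof of Theorem \ref{thm:Limit}}
When $0<\Re z<1$, Lemma \ref{lem:RankOne} shows that $W_{\cA_s\Phi}$ is a nonzero multiple of $W_\Phi$.
Then \eqref{eq:KDef} gives $K_w(y,\mu^s,\delta^s)=K_w(y,\mu,\delta)$.
Since $K_w$ is entire and the adjacent transpositions generate $W$, this holds for all $\mu$ and all $s\in W$.

Now suppose $\Re\mu_1<\dots<\Re\mu_n$, and take $\Phi\in\pi_{\mu^{w_l},\delta^{w_l}}$ with $\lambda(\Phi)=1$.
For $m\in\cM_w$, put
\[ F_m(g)=\int_U\Phi(w_lug)\overline{\psi_m(u)}\,du. \]
By \eqref{eq:GK} applied to each $D\Phi$, we have $F_m\in\cF(m,R)$ with constants independent of $m$, and each $DF_m(g)$ is continuous in $m$.
Substituting $u\mapsto yuy^{-1}$ in \eqref{eq:Jacquet} gives
\[ W_\Phi(yg)=p_{\rho+\mu}(y)\chi_\delta(y)F_{(y_1,\dots,y_{n-1})}(g). \]
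Let $\alpha\in\cM_w$ be the point whose free coordinates are all zero.
By \eqref{eq:KDef}, the Weyl invariance and (b),
\begin{equation}\label{eq:TheLimit}
\frac{K_w(y,\mu,\delta)}{p_{\rho+\mu}(y)\chi_\delta(y)}=T_w\big(F_{(y_1,\dots,y_{n-1})}\big)\longrightarrow T_w(F_\alpha)\qquad\text{as }y\to0.
\end{equation}

It remains to compute $T_w(F_\alpha)$.
Let $w_0=ww_l=w_lw^{-1}$.
This is the permutation that reverses each of the $\ell$ intervals, so it normalizes $\Ub_{w^{-1}}$, and $\Ub_{w_0}=U_{w^{-1}}=wU_ww^{-1}$.
In the factorization $U=\Ub_{w^{-1}}\Ub_{w_0}$, the character $\psi_\alpha$ is trivial on the first factor and equals $\psi$ on the second.
Since $w_l=w^{-1}w_0$, we get
\[ F_\alpha=\cB(\cA_{w^{-1}}\Phi),\qquad
\cB\Psi(g):=\int_{\Ub_{w_0}}\Psi(w_0ug)\overline{\psi(u)}\,du,\qquad\Psi\in\pi_{\mu^{w_0},\delta^{w_0}}. \]
The real parts of $\mu^{w_0}$ decrease within each interval.
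So by \eqref{eq:GK}, $\cB$ maps $\pi_{\mu^{w_0},\delta^{w_0}}$ continuously into some $\cF(\alpha,R)$, and $T_w\circ\cB$ is a Whittaker functional by (c).
For a test vector $\Psi$, statement (a), \eqref{eq:Compat} and $w_0w=w_l$ give
\[ T_w(\cB\Psi)=\int_{\Ub_w}\int_{U_w}\Psi(w_lux)\overline{\psi(ux)}\,du\,dx=\lambda(\Psi). \]
By multiplicity one, $T_w\circ\cB=\lambda$, and so $T_w(F_\alpha)=\lambda(\cA_{w^{-1}}\Phi)$.

Factor $\cA_{w^{-1}}$ into adjacent transpositions as in Section \ref{sect:Intertwining}.
These carry $(\mu_n,\dots,\mu_1)$ to $\mu^{w_0}$.
There is one step for each $(j,k)\in S_w$, and it moves $(\mu_k,\delta_k)$ from the left of $(\mu_j,\delta_j)$ to its right.
By Lemma \ref{lem:RankOne}, that step contributes $(-1)^{\delta_k}G_{\delta_j+\delta_k}(\mu_k-\mu_j)$.
Hence the limit in \eqref{eq:TheLimit} is $\gamma_w(\mu,\delta)$. \qed

\subsection{The coefficients of the power series}
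We now prove the Asymptotics Theorem.
Fix $\delta$ and a connected component of $Y_w$.
By the linear independence at one $\mu$, there are $|W/W_w|$ points $y^{(k)}$ in this component for which $\det\big(J_w^*(y^{(k)},\mu^s)\big)_{k,s}$ is not identically zero on $\Omega$.
Away from the zeros of this determinant, Cramer's rule gives
\[ K_w(y,\mu,\delta)=\sum_{s\in W/W_w}c_s(\mu)J_w^*(y,\mu^s) \]
on the component, with each $c_s$ meromorphic on $\Omega$.

Fix $s\in W$, and take such a $\mu$ for which the real parts of $\mu^s$ are strictly increasing.
For any $s'\in W$,
\[ \big|p_{\mu^{s'}-\mu^s}(y)\big|=\prod_{j=1}^{\ell-1}|y_{\hat r_j}|^{\beta_j},\qquad
\beta_j=\Re\sum_{k\le\hat r_j}\big(\mu^{s'}_k-\mu^s_k\big)\ge0, \]
and the $\beta_j$ all vanish only if $s'\in sW_w$.
So if we divide by $p_{\rho+\mu^s}(y)$ and let $y\to0$, only the term of $s$ survives.
Theorem \ref{thm:Limit} gives
\[ c_s(\mu)=\chi_{\delta^s}(y)\,\gamma_w(\mu^s,\delta^s), \]
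where $\chi_{\delta^s}(y)$ is constant on the component.
This holds on a nonempty open set, and therefore throughout the connected set $\Omega$.
We have proved \eqref{eq:Expansion} with $C_w^*=\gamma_w$; it extends across the zeros of the determinant because both sides are holomorphic on $\Omega$.
This is part 2.

Part 1 follows, since $\gamma_w$ and $\Lambda_w$ are meromorphic and $W_w$ permutes $S_w$.

\subsection{The long Weyl element}
Here $S_{w_l}$ consists of all pairs $j<k$.
Put $z=\mu_j-\mu_k$ and $\eta=\delta_j-\delta_k$.
By \eqref{eq:G} and the reflection formula, the factor of $\sinmu(\mu,\delta)C_{w_l}(\mu,\delta)$ belonging to this pair is
\begin{align*}
&(-1)^{\delta_k}G_\eta(-z)\,(2\pi)^{-z}\Gamma(1+z)\sin\tfrac\pi2(z+\eta)\\
&\qquad=(-1)^{\delta_k}i^\eta\,\Gamma(-z)\Gamma(1+z)\sin\pi(z+\eta)=-\pi\,i^{-\delta_j-\delta_k}.
\end{align*}
Each index lies in $n-1$ pairs, so the product over all pairs is part 3 for $s=I$.
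The general case follows from $\sinmu(\mu^s,\delta^s)=\sgn(s)\,\sinmu(\mu,\delta)$. \qed

\end{document}
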